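\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\eps}{\epsilon}

\begin{document}

\title[On the OSS bound for torus knots]{On the Ozsv\'ath--Stipsicz--Szab\'o Bound\\ for Torus Knots}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The invariant $\upsilon-\frac12\sigma$ bounds the nonorientable 4-genus of a knot from below. Jabuka and Van Cott evaluated it on all torus knots, and determined when it equals the first Betti number of Batson's surface. We give a short proof of their theorems. A single induction on $2\times2$ matrices shows that a pinch move lowers $\upsilon-\frac12\sigma$ by $1$ or by $0$, according to an explicit sign. The formulas for $\upsilon$ and for the signature of torus knots come out of the same induction.
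\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background}
For a knot $K\subset S^3$, let $\gamma_4(K)$ be the minimum of $b_1(F)$ over the smooth nonorientable surfaces $F\subset B^4$ with boundary $K$. Let $\sigma(K)$ be the signature, and let $\upsilon(K)=\Upsilon_K(1)$ be the value at $1$ of the concordance homomorphism from \cite{OSS1}. Ozsv\'ath, Stipsicz and Szab\'o \cite[Theorem 1.2]{OSS2} showed that
\begin{equation}\label{OSS}
\textstyle|\upsilon(K)-\frac12\sigma(K)|\le\gamma_4(K).
\end{equation}
Following \cite{JVC}, we call this the {\em OSS bound}.

For torus knots, an upper bound comes from a construction of Batson \cite{Batson}. Draw $T(p,q)$ as a straight closed curve on the flat torus. A {\em pinch move} is surgery along a short band in the torus that joins two adjacent strands. Let $p,q>1$ be relatively prime with $q$ odd, and define integers $t$, $h$, $\eps$ by
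$$ph-qt=1,\qquad 0<t<p,\qquad 0<h<q,\qquad \eps=\operatorname{sign}(q-2h).$$
The move produces the torus knot $T(r,s)$ with
\begin{equation}\label{Pinch}
(r,s)=\eps\,(p-2t,\,q-2h),
\end{equation}
see Lemma \ref{LemmaPinch}, and $\eps$ is called its {\em sign}. This is also the sign of $p-2t$, except when $p=2$, where $p-2t=0$ and $\eps=-1$. It agrees with the sign used in \cite{JVC}.

{\em In all four theorems below, $p,q>1$ are relatively prime, $q$ is odd, and $p>q$ if $p$ is odd.} Every nontrivial positive torus knot has such parameters. Pinching until the knot first becomes trivial gives a sequence
\begin{equation}\label{Chain}
T(p,q)=T(p_n,q_n)\stackrel{\eps_n}{\longrightarrow}\cdots\stackrel{\eps_2}{\longrightarrow}T(p_1,q_1)\stackrel{\eps_1}{\longrightarrow}T(p_0,q_0),\qquad q_0=1.
\end{equation}
The $n$ bands and a disk bounded by the final unknot form a nonorientable surface $F_{p,q}\subset B^4$ with $b_1(F_{p,q})=n$, and so $\gamma_4(T(p,q))\le n$. Batson conjectured that equality holds, in analogy with the Milnor Conjecture. Lobb \cite{Lobb} disproved this with the knot $T(4,9)$; see \cite{BKST} for later developments.

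\subsection{The OSS bound for torus knots}
Jabuka and Van Cott evaluated the OSS bound on every torus knot, and so verified Batson's conjecture for many infinite families. The next three statements are their main results \cite[Theorems 1.7, 1.8, 1.10 and Corollary 1.11]{JVC}. With the notation of \eqref{Chain}, put
$$m_k=(p_{k+1}+\eps_k\eps_{k+1}p_{k-1})/p_k\qquad(1\le k<n).$$
For a set of integers $\mathcal K=\{k_1<\dots<k_\ell\}$ put
$$A(\mathcal K)=\sum_{i=1}^{\ell}(-1)^{i-1}(n-k_i),\qquad A(\emptyset)=0.$$

\begin{theorem}[Jabuka--Van Cott]\label{ThmOdd}
Let $p$ be odd. The numbers $m_k$ are even integers, and with $\mathcal I=\{k\mid 1\le k<n,\ m_k\equiv0\pmod 4\}$,
$$(\upsilon-\tfrac12\sigma)(T(p,q))=
\begin{cases}
n-A(\mathcal I)&\text{if } q_1-\eps_1\equiv0\pmod4,\\
A(\mathcal I)&\text{if } q_1-\eps_1\equiv2\pmod4.
\end{cases}$$
\end{theorem}

\begin{theorem}[Jabuka--Van Cott]\label{ThmEven}
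Let $p$ be even. For $n=1$, the value of $(\upsilon-\frac12\sigma)(T(p,q))$ is $1$ if $\eps_1=1$ and $0$ if $\eps_1=-1$. For $n\ge2$, and with $\mathcal J=\{k\mid 2\le k<n,\ \eps_k\eps_{k+1}=-1\}$,
$$(\upsilon-\tfrac12\sigma)(T(p,q))=
\begin{cases}
n-A(\mathcal J)&\text{if }(\eps_1,\eps_2)=(1,1),\\
1+A(\mathcal J)&\text{if }(\eps_1,\eps_2)=(1,-1),\\
n-1-A(\mathcal J)&\text{if }(\eps_1,\eps_2)=(-1,1),\\
A(\mathcal J)&\text{if }(\eps_1,\eps_2)=(-1,-1).
\end{cases}$$
\end{theorem}

\begin{theorem}[Jabuka--Van Cott]\label{ThmSharp}
The equality $(\upsilon-\frac12\sigma)(T(p,q))=n$ holds exactly in the following cases.
\begin{itemize}
\item[(a)] $p$ is odd, $q_1\equiv\eps_1\pmod4$, and $m_k\equiv2\pmod4$ for $1\le k<n$.
\item[(b)] $p$ is even and $\eps_1=\dots=\eps_n=1$.
\end{itemize}
In these cases $\gamma_4(T(p,q))=b_1(F_{p,q})=n$, and $\gamma_4(\#^mT(p,q))=mn$ for all $m\ge1$.
\end{theorem}

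We derive all three from one statement, in which the two parities of $p$ are treated alike. Its first formula is \cite[Theorem 1.13]{JVC}, and its second is a compact form of \cite[Corollary 1.14]{JVC}.

\begin{theorem}\label{ThmCount}
For $1\le k\le n$ let $\delta_k=(-1)^{p(q_k-q_{k-1})/2}\,\eps_k$. Then
$$\upsilon(T(p,q))=\frac{p_0-pq}{4}+\frac n2,\qquad\quad \sigma(T(p,q))=\frac{p_0-pq}{2}-\sum_{k=1}^n\delta_k.$$
Consequently
$$(\upsilon-\tfrac12\sigma)(T(p,q))=\#\{k\mid\delta_k=1\}.$$
\end{theorem}

\begin{example}
The sequence $T(19,11)\stackrel{-1}{\longrightarrow}T(5,3)\stackrel{-1}{\longrightarrow}T(1,1)$ has $\delta_2=-1$ and $\delta_1=1$. Hence $T(19,11)$ has $\upsilon=-51$, $\sigma=-104$ and $\upsilon-\frac12\sigma=1$.
\end{example}

Our computation has the same two inputs as that of \cite{JVC}: the recursion of Feller and Krcatovich \cite{FK} for $\upsilon$, and the recursion of Gordon, Litherland and Murasugi \cite{GLM} for $\sigma$. In \cite{JVC} these are followed from $T(p,q)$ all the way to the unknot, which takes a doubly indexed auxiliary sequence, three stages of reduction, and more than twenty cases. We apply them instead to the two ends of one pinch move at the same time. After $\frac12pq$ is added to $2\upsilon$ and to $\sigma$, the inhomogeneous terms in the recursions depend only on parities. The two ends have the same parities, so these terms cancel and never have to be summed.

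Several of the ideas involved have appeared before. The term $\frac12pq$ is the normal Euler number correction of \cite{GL,OSS2}: Sabloff \cite[Lemma 2.3]{Sabloff} showed that a pinch cobordism has normal Euler number $rs-pq$. That pinch moves are compatible with the Euclidean algorithm can be seen from their description by continued fractions in \cite{JVC2}, which builds on \cite{BW}. Closest to our treatment of $\upsilon$ is the work of Ballinger \cite[Section 6]{Ballinger}, who follows a pinch move through a full twist in order to evaluate a Khovanov-theoretic analogue of $\upsilon$ on torus knots. For the determination of $\upsilon(T(p,q))$ by twisting and band inequalities, see also Sato \cite{Sato} and Ballinger and Dunkerley \cite{BD}. What we add is the sign $\delta_k$, and the observation that the same induction then yields the signature, which is the harder half of \cite{JVC}.

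\subsection{Organization}
Section \ref{SecPinch} proves the elementary facts about pinch moves that we need. Section \ref{SecStep} recalls the two recursions and carries out the induction. Theorems \ref{ThmOdd}--\ref{ThmCount} are deduced in Section \ref{SecMain}. No result of \cite{JVC} is assumed.

\section{The parameters of a pinch move}\label{SecPinch}

The facts in this section are known \cite{Batson}, \cite[Section 2]{JVC}, and we include proofs for completeness. The splitting of the knot into two arcs is also used in \cite{Teragaito}.

\begin{lemma}\label{LemmaPinch}
Let $p,q>1$ be relatively prime with $q$ odd. A pinch move turns $T(p,q)$ into the knot $T(r,s)$ given by \eqref{Pinch}. Here $r\ge0$, $s\ge1$, $rq-sp=2\eps$, and there are positive integers $x,y$ with
$$(p,q)=(r+2x,\,s+2y),\qquad ry-sx=\eps.$$
If $p$ is odd and $p>q$, then $r\ge s$.
\end{lemma}

\begin{proof}
Parametrize the knot in $\mathbb R^2/\mathbb Z^2$ by $\lambda\mapsto\lambda(p,q)$, $0\le\lambda\le1$, and take as the core of the band the segment from $(0,0)$ to $(1/q,0)$. The knot reaches the second endpoint at $\lambda=h/q$, since $ph/q=t+1/q$. Thus the endpoints cut the knot into two arcs, which become loops of classes $(t,h)$ and $(p-t,q-h)$ when the core is shrunk to a point. The surgery joins the initial points of these arcs to each other, and likewise their terminal points. The class of the new curve is therefore the difference $\pm(p-2t,q-2h)$.

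From \eqref{Pinch} we get $s\ge1$ and $rq-sp=2\eps(ph-qt)=2\eps$. So $rq\ge sp-2$, which gives $r\ge0$, and also gives $r\ge s$ when $p\ge q+2$. Finally, take $(x,y)=(t,h)$ if $\eps=1$, and $(x,y)=(p-t,q-h)$ if $\eps=-1$. Then $(p,q)=(r+2x,s+2y)$, whence $2(ry-sx)=rq-sp=2\eps$.
\end{proof}

A pinch move thus decreases both parameters, keeps them relatively prime, and preserves their parities. In particular the sequence \eqref{Chain} is finite. Its last term is an unknot, so $p_0=1$ or $q_0=1$. Since either $p_0$ is even or $p_0\ge q_0\ge1$, we do have $q_0=1$.

\begin{lemma}\label{LemmaM}
For $1\le k<n$, the number $m_k$ is an even integer, and
$$m_kq_k=q_{k+1}+\eps_k\eps_{k+1}q_{k-1}.$$
\end{lemma}

\begin{proof}
Write $v_k=(p_k,q_k)$. By Lemma \ref{LemmaPinch}, these vectors are congruent modulo $2$ and satisfy $\det(v_{k-1},v_k)=2\eps_k$. Hence $w=v_{k+1}+\eps_k\eps_{k+1}v_{k-1}$ has even entries, and $\det(v_k,w)=2\eps_{k+1}-2\eps_{k+1}=0$. As $v_k$ is primitive, $w$ is an even multiple of $v_k$. The first coordinate shows that $w=m_kv_k$.
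\end{proof}

\section{Computing $\upsilon$ and $\sigma$ across a pinch move}\label{SecStep}

\subsection{Two recursion formulas}
Let $a\ge b\ge1$ be relatively prime, and let $\bar b\in\{0,1\}$ be the residue of $b$ modulo $2$. Evaluated at $t=1$, Propositions 2.1 and 2.2 of \cite{FK} give
$$\upsilon(T(a,b))=\upsilon(T(a-b,b))-\tfrac14(b^2-\bar b).$$
With the convention that positive torus knots have negative signature, Theorem 5.2 of \cite{GLM} gives $\sigma(T(c,2))=1-c$ for odd $c\ge1$, and
$$\sigma(T(a,b))=
\begin{cases}
\phantom{-}\sigma(T(a-2b,b))-b^2+\bar b&\text{if } a\ge2b,\\
-\sigma(T(2b-a,b))-b^2+2-\bar b&\text{if } a\le2b.
\end{cases}$$
The borderline values $a=b$ and $a=2b$ occur only for $b=1$, where all the knots are trivial and the formulas read $0=0$.

For relatively prime $a,b\ge0$, define the symmetric functions
$$U(a,b)=2\upsilon(T(a,b))+\tfrac12ab,\qquad S(a,b)=\sigma(T(a,b))+\tfrac12ab.$$
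The quadratic terms now drop out of the recursions. For $a\ge b\ge1$ we are left with
\begin{align}
U(a,b)&=U(a-b,b)+\tfrac12\bar b,\label{RecU}\\
S(a,b)&=\begin{cases}
\phantom{-}S(a-2b,b)+\bar b&\text{if } a\ge2b,\\
-S(2b-a,b)+2-\bar b&\text{if } a\le2b.
\end{cases}\label{RecS}
\end{align}

\subsection{A matrix associated to a pinch move}
Consider any matrix
$$M=\begin{pmatrix}r&x\\ s&y\end{pmatrix}$$
of nonnegative integers with determinant $\pm1$; Lemma \ref{LemmaPinch} attaches one to each pinch move. In this subsection we write $(p,q)=(r+2x,s+2y)$, and make no assumption on the parity or size of $p$ and $q$. Both $(r,s)$ and $(p,q)$ are relatively prime pairs, because $py-qx=\det M$. Put
$$\Delta U(M)=U(p,q)-U(r,s),\qquad \Delta S(M)=S(p,q)-S(r,s),$$
and
$$\delta(M)=(-1)^{ry}\det M.$$

\begin{proposition}\label{PropStep}
Every such matrix has $\Delta U(M)=1$ and $\Delta S(M)=-\delta(M)$.
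\end{proposition}

\begin{proof}
Exchanging the rows of $M$ does not change $\Delta U$ or $\Delta S$. Nor does it change $\delta$, as $ry$ and $sx$ have opposite parities. We induct on the sum of the entries of $M$.

Suppose that some entry is zero. We may assume that it lies in the second row. If $y=0$, then $s=x=1$, and the two knots are the unknots $T(r+2,1)$ and $T(r,1)$. If $s=0$, then $r=y=1$, and the two knots are $T(p,2)$ and $T(1,0)$; here $U(p,2)=U(1,2)=1$ by \eqref{RecU}, and $S(p,2)=(1-p)+p=1$. In both cases $\Delta U(M)=\Delta S(M)=1$ and $\delta(M)=-1$, as required.

Now suppose that all entries are positive. For no integer $j$ can one of $r-js$ and $x-jy$ be positive and the other negative, since this would give
$$1=|(r-js)y-s(x-jy)|\ge y+s\ge2.$$
Taking $j=1$, and exchanging the rows if necessary, we may assume that $r\ge s$ and $x\ge y$. Then $p\ge q$ as well. Taking $j=2$, we find a sign $\eta\in\{\pm1\}$ such that both
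$$M'=\begin{pmatrix}r-s&x-y\\ s&y\end{pmatrix}\qquad\text{and}\qquad
M''=\begin{pmatrix}\eta(r-2s)&\eta(x-2y)\\ s&y\end{pmatrix}$$
have nonnegative entries. Their determinants are $\det M$ and $\eta\det M$. The rows of $M$ are distinct, so $0<s+y<r+x$, and hence both matrices have a smaller sum of entries than $M$. Since $M''\equiv M\pmod2$, we also have $\delta(M'')=\eta\,\delta(M)$.

Apply \eqref{RecU} and \eqref{RecS} to $(p,q)$ and to $(r,s)$, and subtract. The same line of \eqref{RecS} applies to both pairs, because $\eta(p-2q)\ge0$ and $\eta(r-2s)\ge0$. The constants cancel, because $\bar q=\bar s$. By induction,
$$\Delta U(M)=\Delta U(M')=1,\qquad \Delta S(M)=\eta\,\Delta S(M'')=-\eta\,\delta(M'')=-\delta(M),$$
which is the claim for $M$.
\end{proof}

\section{Proofs of the main theorems}\label{SecMain}

\subsection{Proof of Theorem \ref{ThmCount}}
By Lemma \ref{LemmaPinch}, the move from $T(p_k,q_k)$ to $T(p_{k-1},q_{k-1})$ has a matrix $M$ with $\det M=\eps_k$, with $r=p_{k-1}\equiv p\pmod2$, and with $y=\frac12(q_k-q_{k-1})$. Thus $\delta(M)=\delta_k$. The final unknot has $U(p_0,1)=S(p_0,1)=\frac12p_0$. Summing Proposition \ref{PropStep} over the $n$ moves gives
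$$U(p,q)=\tfrac12p_0+n,\qquad S(p,q)=\tfrac12p_0-\sum_{k=1}^n\delta_k.$$
These are the first two formulas. Half their difference is $\sum_k\frac12(1+\delta_k)$, which gives the third. \qed

\medskip
To obtain Theorems \ref{ThmOdd} and \ref{ThmEven}, we express this count through the places where $\delta_k$ changes sign.

\begin{lemma}\label{LemmaSigns}
Let $1\le j\le n$ and $\mathcal K=\{k\mid j\le k<n,\ \delta_k\ne\delta_{k+1}\}$. Exactly $A(\mathcal K)$ of the signs $\delta_j,\dots,\delta_n$ differ from $\delta_j$.
\end{lemma}

\begin{proof}
Write $\mathcal K=\{k_1<\dots<k_\ell\}$. Then $A(\mathcal K)=\sum_{k=j}^n\sum_{i:\,k_i<k}(-1)^{i-1}$. The inner sum is $1$ if the sign changes an odd number of times between $\delta_j$ and $\delta_k$, and is $0$ otherwise.
\end{proof}

\subsection{Proof of Theorem \ref{ThmOdd}}
The $m_k$ are even by Lemma \ref{LemmaM}. Since $p$ is odd, $\delta_k\eps_k$ equals $1$ exactly when $q_k\equiv q_{k-1}\pmod4$. All $q_k$ are odd, so
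$$q_k\equiv\delta_k\eps_kq_{k-1}\quad\text{and}\quad q_{k-1}\equiv\delta_k\eps_kq_k\pmod 4.$$
In particular $q_1\equiv\delta_1\eps_1\pmod 4$, and Lemma \ref{LemmaM} gives
$$m_kq_k=q_{k+1}+\eps_k\eps_{k+1}q_{k-1}\equiv\eps_{k+1}(\delta_{k+1}+\delta_k)\,q_k\pmod4.$$
Therefore
\begin{equation}\label{Dictionary}
\begin{aligned}
\delta_1=1&\iff q_1\equiv\eps_1\pmod4,\\
\delta_k\ne\delta_{k+1}&\iff m_k\equiv0\pmod4.
\end{aligned}
\end{equation}
By Lemma \ref{LemmaSigns} with $j=1$, the number of positive $\delta_k$ is $n-A(\mathcal I)$ if $\delta_1=1$, and is $A(\mathcal I)$ if $\delta_1=-1$. Now apply Theorem \ref{ThmCount}. \qed

\subsection{Proof of Theorem \ref{ThmEven}}
Since $p$ is even, $\delta_k=\eps_k$. So $(\upsilon-\frac12\sigma)(T(p,q))$ is the number of positive pinch moves in \eqref{Chain}, which settles the case $n=1$. For $n\ge2$, use Lemma \ref{LemmaSigns} with $j=2$. The number of positive signs among $\eps_2,\dots,\eps_n$ is $n-1-A(\mathcal J)$ if $\eps_2=1$, and is $A(\mathcal J)$ if $\eps_2=-1$. Adding $1$ when $\eps_1=1$ gives the four stated values. \qed

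\subsection{Proof of Theorem \ref{ThmSharp}}
By Theorem \ref{ThmCount}, the equality $(\upsilon-\frac12\sigma)(T(p,q))=n$ is equivalent to $\delta_1=\dots=\delta_n=1$. For $p$ odd this is condition (a), by \eqref{Dictionary}, and for $p$ even it is condition (b). When it holds, \eqref{OSS} and the additivity of $\upsilon$ and $\sigma$ give $\gamma_4(\#^mT(p,q))\ge mn$ for every $m\ge1$. The boundary connected sum of $m$ copies of $F_{p,q}$ attains this bound. \qed

\begin{thebibliography}{99}

\bibitem{Ballinger} W. Ballinger, {\em Concordance invariants from the $E(-1)$ spectral sequence on Khovanov homology}, arXiv:2004.10807.

\bibitem{BD} W. Ballinger and G. Dunkerley, {\em Twisting and foam inequalities for the upsilon invariant}, arXiv:2611.23521.

\bibitem{Batson} J. Batson, {\em Nonorientable slice genus can be arbitrarily large}, Math. Res. Lett. {\bf 21} (2014), 423--436.

\bibitem{BKST} F. Binns, S. Kang, J. Simone and P. Tru\"ol, {\em On the nonorientable four-ball genus of torus knots}, Algebr. Geom. Topol. {\bf 25} (2025), 2209--2251.

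\bibitem{BW} G. E. Bredon and J. W. Wood, {\em Non-orientable surfaces in orientable 3-manifolds}, Invent. Math. {\bf 7} (1969), 83--110.

\bibitem{FK} P. Feller and D. Krcatovich, {\em On cobordisms between knots, braid index, and the Upsilon-invariant}, Math. Ann. {\bf 369} (2017), 301--329.

\bibitem{GL} C. McA. Gordon and R. A. Litherland, {\em On the signature of a link}, Invent. Math. {\bf 47} (1978), 53--69.

\bibitem{GLM} C. McA. Gordon, R. A. Litherland and K. Murasugi, {\em Signatures of covering links}, Canad. J. Math. {\bf 33} (1981), 381--394.

\bibitem{JVC} S. Jabuka and C. A. Van Cott, {\em On a nonorientable analogue of the Milnor conjecture}, Algebr. Geom. Topol. {\bf 21} (2021), 2571--2625. Statement numbers refer to arXiv:1809.01779.

\bibitem{JVC2} S. Jabuka and C. A. Van Cott, {\em Comparing nonorientable three genus and nonorientable four genus of torus knots}, arXiv:1907.12970.

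\bibitem{Lobb} A. Lobb, {\em A counterexample to Batson's conjecture}, Math. Res. Lett. {\bf 26} (2019), 1789.

\bibitem{OSS1} P. Ozsv\'ath, A. Stipsicz and Z. Szab\'o, {\em Concordance homomorphisms from knot Floer homology}, Adv. Math. {\bf 315} (2017), 366--426.

\bibitem{OSS2} P. Ozsv\'ath, A. Stipsicz and Z. Szab\'o, {\em Unoriented knot Floer homology and the unoriented four-ball genus}, Int. Math. Res. Not. (2017), no. 17, 5137--5181.

\bibitem{Sabloff} J. M. Sabloff, {\em On a refinement of the non-orientable 4-genus of torus knots}, arXiv:2206.11200.

\bibitem{Sato} K. Sato, {\em An unoriented analogue of slice-torus invariant}, preprint, 2024.

\bibitem{Teragaito} M. Teragaito, {\em Crosscap numbers of torus knots}, Topology Appl. {\bf 138} (2004), 219--238.

\end{thebibliography}

\end{document}
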